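\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\F}{{\mathscr{F}}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{fact}{Fact}[section]

\title{Network driven sampling; a short proof of the critical threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Markov model for respondent-driven sampling, participants are indexed by a referral tree and each referral is one step of a reversible Markov chain. Rohe proved that when the tree is Galton-Watson with mean $m$, the design effect changes its behavior at $m=1/\lambda_2^2$, where $\lambda_2$ is the second eigenvalue of the chain. Up to logarithms, it is constant below this threshold and a power of the sample size above it.

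This paper gives a short proof of that theorem. The triangle inequality reduces the problem to a single wave of the sample. The variance of a wave is controlled by a quantity that obeys a one-step recursion, and a nonnegative supermartingale bounds that quantity almost surely. There is no need to count pairs of nodes at each distance or to show that the tree is balanced. The proof uses two moments of the offspring distribution instead of four. A separate, optional argument with the same recursion determines the logarithmic factors exactly.
\end{abstract}

\section*{Introduction}

Respondent-driven sampling (RDS) reaches a hidden population by asking each participant to recruit a few friends \citep{heckathorn1997}. The recruits of one wave become the recruiters of the next. Friends tend to be alike, so the observations are dependent, and the resulting estimators can be far more variable than they would be under independent sampling \citep{goel2010}. The ratio of the two variances is the design effect.

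\citet{rohe2019} located the point at which the design effect begins to grow polynomially in the sample size. If participants make $m$ referrals on average and the referral chain has second eigenvalue $\lambda_2$, this happens when $m\lambda_2^2$ exceeds one. The same threshold appears in the limit theorems of \citet{kesten1966} for multitype branching processes. What distinguishes Rohe's theorem is that the variance is conditional on the referral tree, and the rates hold for almost every tree. Later research has given central limit theorems below the threshold on regular trees \citep{li2017}, limit laws above it \citep{yan2020}, and estimators that avoid it \citep{roch2018}. \citet{weibel2025} proves an ergodic theorem on trees of general shape.

The difficult half of Rohe's theorem is the upper bound, whose proof has two stages. The first bounds the number of pairs of nodes at each distance, under a ``balanced assumption'' on the sizes of all descendant subtrees. The second verifies this assumption for Galton-Watson trees. It combines an $L^4$ maximal inequality and a Borel-Cantelli argument with a moment theorem of \citet{bingham1974} and a harmonic moment estimate of \citet{ney2003}. A closely related balance property was proved under finite variance by \citet[Section 2]{pemantle1995}. Their strong law for lacunary arrays, together with Doob's inequality, could shorten the second stage and weaken its hypothesis to a second moment. The first stage would remain.

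This paper removes both stages. It follows one number per wave, computes the conditional mean of the next such number, and applies the convergence theorem for nonnegative supermartingales.

Section \ref{sec:prelim} sets up the model. Section \ref{sec:var} reduces the design effect to single waves in Proposition \ref{prop:waves}. Section \ref{sec:critical} states the threshold in Theorem \ref{thm:critical} and a refinement in Theorem \ref{thm:sharp}. Section \ref{sec:discuss} closes with a discussion. Appendices \ref{app:waves} and \ref{app:critical} contain the entire proof of the threshold. Appendix \ref{app:sharp} is needed only for the refinement.

\section{Preliminaries}\label{sec:prelim}

The model is that of \citet{rohe2019}. It consists of a Markov chain on the population, a referral tree, and a node feature.

\subsection{Markov processes on a graph}

Let $P$ be a transition matrix on the $N$ nodes of a social network $G$, reversible with respect to a stationary distribution $\pi>0$. Reversibility says that $P$ is self-adjoint for the inner product $\langle f,g\rangle_\pi=\sum_i f(i)g(i)\pi_i$. So, $P$ has an orthonormal basis of real eigenvectors $f_1=\mathbf 1,f_2,\dots,f_N$, with eigenvalues ordered as
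\[1=\lambda_1\ge|\lambda_2|\ge\dots\ge|\lambda_N|.\]
Throughout, $\lambda$ is shorthand for $\lambda_2$.

Let $\T$ be a rooted tree with graph distance $d$, and let $|\sigma|$ be the distance from node $\sigma$ to the root. The nodes with $|\sigma|=k$ form \textbf{wave} $k$, which has size $Z_k$. Waves $0,\dots,h$ form the subtree $\T_h$, which has size $n=Z_0+\dots+Z_h$.

The $(\T,P)$\textit{-walk on} $G$ \citep{benjamini1994} assigns a state $X_\sigma\in G$ to every $\sigma\in\T$. The state of the root is drawn from $\pi$. Every other state is obtained from the state of the parent by an independent transition of $P$. In particular, each $X_\sigma$ has distribution $\pi$.

\subsection{Measurements and estimators}

For a feature $y:G\to\R$, define $Y_\sigma=y(X_\sigma)$ and $\hat\mu_h=n^{-1}\sum_{\sigma\in\T_h}Y_\sigma$. Assume that $v=\Var_\pi(y)=\sum_{\ell\ge2}\langle y,f_\ell\rangle_\pi^2$ is positive, and define $\rho^2=\langle y,f_2\rangle_\pi^2/v$. The subscript $RDS$ indicates that the tree is held fixed and only the walk is random. An average of $n$ independent draws from $\pi$ has variance $v/n$, so the \textbf{design effect} is
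\[DE(\hat\mu_h)=\frac{\Var_{RDS}(\hat\mu_h)}{v/n}=\frac{1}{nv}\Var_{RDS}\Big(\sum_{\sigma\in\T_h}Y_\sigma\Big).\]

\subsection{Galton-Watson trees}

In a Galton-Watson tree, node $\sigma$ has $\xi_\sigma$ children, where the $\xi_\sigma$ are independent copies of a random variable $\xi$ with mean $m>1$ and variance $s^2<\infty$. The tree \textbf{survives} if it is infinite, which has positive probability. Let $\F_k$ be the $\sigma$-field generated by $\T_k$. Then $\E(Z_{k+1}\mid\F_k)=mZ_k$. The only theorem about branching processes used below is the following textbook fact \citep[Section I.6]{athreya1972}.

\begin{fact}\label{fact:growth}
Almost surely on survival, the martingale $W_k=Z_k/m^k$ has a finite and strictly positive limit.
\end{fact}

The notation $x_h=O(x'_h)$ means that $|x_h|\le Cx_h'$ for all $h\ge1$, and $x_h=\Theta(x_h')$ means that $cx_h'\le x_h\le Cx_h'$ for all $h\ge 1$. The constants $0<c\le C<\infty$ can depend on $P$, $y$ and the realized infinite tree, but not on $h$. By Fact \ref{fact:growth}, almost surely on survival,
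\begin{equation}\label{eq:growth}
Z_h=\Theta(m^h),\qquad n=\Theta(m^h),\qquad h=\Theta(\log n).
\end{equation}

\section{The variance under RDS}\label{sec:var}

This section holds the tree fixed. The quantity to follow from wave to wave is
\[Q_k=\sum_{|\sigma|=|\tau|=k}\lambda^{d(\sigma,\tau)},\]
where the sum is over ordered pairs and includes $\sigma=\tau$. It is the variance of the total of $f_2(X_\sigma)$ over wave $k$.

\begin{prop}\label{prop:waves}
If $\lambda>0$, then for any tree with finite waves and any $h$,
\[\frac{\rho^2Q_h}{n}\ \le\ DE(\hat\mu_h)\ \le\ \frac1n\Big(\sum_{k=0}^h\sqrt{Q_k}\Big)^2.\]
\end{prop}

The proof in Appendix \ref{app:waves} rederives the variance formula of \citet{rohe2019}, and the comparison with $\lambda_2$ that he deduces from it, for an arbitrary set of nodes. It then applies the triangle inequality across waves, a familiar step in the study of tree-indexed chains (e.g.\ \citealp{guyon2007}). Because the waves grow geometrically, this step will cost only a constant factor.

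\section{The asymptotic behavior of the design effect}\label{sec:critical}

Define $\beta=\lambda_2^{-2}$ and $\alpha=\log_m\beta$.

\begin{theorem}\label{thm:critical}
Let $\T$ be a Galton-Watson tree with $m>1$ and $\E\xi^2<\infty$. Let $P$ be reversible with $\lambda_2>0$, and let $\langle y,f_2\rangle_\pi\ne0$. Almost surely on survival, there are constants $0<c\le C<\infty$ such that for all $h\ge1$,
\[\begin{array}{rcccll}
c&\le&DE(\hat\mu_h)&\le&C(\log n)^2&\quad\mbox{if } m\le\beta,\\[4pt]
c\,n^{1-\alpha}&\le&DE(\hat\mu_h)&\le&C\,n^{1-\alpha}&\quad\mbox{if } m>\beta.
\end{array}\]
\end{theorem}

This contains Theorem 3.1 of \citet{rohe2019}, which assumes $\E\xi^4<\infty$ and allows a factor of $(\log n)^2$ in both regimes.

The proof has two pieces. Section \ref{app:super} shows that, for a constant $b$,
\[\E(Q_{k+1}\mid\F_k)=(m\lambda)^2Q_k+bZ_k,\]
and turns this identity into an almost sure upper bound on $Q_k$. Section \ref{app:finish} inserts that bound, and two immediate lower bounds, into Proposition \ref{prop:waves}.

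The identity also explains the threshold. Variance inherited from the previous wave is multiplied by $(m\lambda)^2$ at each step. Variance from the new referrals is proportional to the size of the wave, which is multiplied by $m$. The inherited part dominates exactly when $(m\lambda)^2>m$, that is, when $m>\beta$.

The next result is not needed for Theorem \ref{thm:critical}. It removes the remaining gap between the upper and lower bounds.

\begin{theorem}\label{thm:sharp}
Under the conditions of Theorem \ref{thm:critical}, almost surely on survival, $DE(\hat\mu_h)=\Theta(1)$ if $m<\beta$, and $DE(\hat\mu_h)=\Theta(\log n)$ if $m=\beta$.
\end{theorem}

\section{Discussion}\label{sec:discuss}

Taking expectations in the identity above gives the classical second moment calculation behind the threshold of \citet{kesten1966}. That calculation, followed by Markov's inequality and Borel-Cantelli, narrowly misses Theorem \ref{thm:critical}. At $m=\beta$, it bounds the probability of $Q_k>k^2m^k$ by a multiple of $1/k$, which is not summable. Keeping the conditioning on $\F_k$ handles all waves at once. The device used to build the supermartingale, adding the tail of a summable series of errors, is due to \citet{robbins1971}. The contribution of this paper is to apply it to $Q_k$, as a function of the random tree, in place of any analysis of descendant subtrees.

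The argument relies on the branching property of the tree. It does not replace Rohe's bound for deterministic balanced trees, which is a separate result. Like the original theorem, it concerns sampling with replacement.

\appendix

\section{Proof of Proposition \ref{prop:waves}}\label{app:waves}

\begin{proof}
Suppose that $\sigma$ and $\tau$ lie $i$ and $j$ steps below their last common ancestor. The state of this ancestor has distribution $\pi$, and given that state, $X_\sigma$ and $X_\tau$ are independent. So,
\begin{equation}\label{eq:cov}
\E_{RDS}(Y_\sigma Y_\tau)=\langle P^iy,P^jy\rangle_\pi=\sum_{\ell=1}^N\langle y,f_\ell\rangle_\pi^2\,\lambda_\ell^{d(\sigma,\tau)}.
\end{equation}
The term $\ell=1$ is the product of the means. For a finite set $A\subset\T$, define $H_A(z)=\sum_{\sigma,\tau\in A}z^{d(\sigma,\tau)}$, with $0^0=1$. Summing the covariances over $A$ gives
\[\Var_{RDS}\Big(\sum_{\sigma\in A}Y_\sigma\Big)=\sum_{\ell=2}^N\langle y,f_\ell\rangle_\pi^2\,H_A(\lambda_\ell).\]
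For $\ell\ge2$, the choice $y=f_\ell$ shows that $H_A(\lambda_\ell)\ge0$, and $|\lambda_\ell|\le\lambda$ shows that $H_A(\lambda_\ell)\le H_A(\lambda)$. Therefore,
\[v\rho^2H_A(\lambda)\ \le\ \Var_{RDS}\Big(\sum_{\sigma\in A}Y_\sigma\Big)\ \le\ vH_A(\lambda).\]
For the lower bound, take $A=\T_h$ and note that $H_{\T_h}(\lambda)\ge Q_h$. For the upper bound, take $A$ to be wave $k$. The total over this wave has standard deviation at most $\sqrt{vQ_k}$. By the triangle inequality in $L^2$, the total over $\T_h$ has standard deviation at most $\sum_{k\le h}\sqrt{vQ_k}$. Dividing the variances by $nv$ gives both claims.
\end{proof}

\section{Proof of Theorem \ref{thm:critical}}\label{app:critical}

\subsection{A supermartingale for the waves}\label{app:super}

The next lemma does not condition on survival. After extinction, $Q_k=Z_k=0$.

\begin{lemma}\label{lem:super}
Let $a_0,a_1,\dots$ be positive numbers with $a_{k+1}\ge(m\lambda)^2a_k$ and $\sum_km^k/a_k<\infty$. Then $\sup_kQ_k/a_k<\infty$ almost surely.
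\end{lemma}

\begin{proof}
Let $\sigma$ and $\tau$ belong to wave $k$, possibly with $\sigma=\tau$. A child of $\sigma$ and a child of $\tau$ are at distance $d(\sigma,\tau)+2$, unless they are the same node. Each of the $Z_{k+1}$ exceptional pairs contributes $1$ to $Q_{k+1}$ in place of $\lambda^2$. So,
\begin{equation}\label{eq:step}
Q_{k+1}=\lambda^2\sum_{|\sigma|=|\tau|=k}\xi_\sigma\xi_\tau\,\lambda^{d(\sigma,\tau)}+(1-\lambda^2)Z_{k+1}.
\end{equation}
Given $\F_k$, the product $\xi_\sigma\xi_\tau$ has mean $m^2+s^2\mathbf 1\{\sigma=\tau\}$. Thus, with $b=\lambda^2s^2+(1-\lambda^2)m\ge0$,
\[\E(Q_{k+1}\mid\F_k)=(m\lambda)^2Q_k+b\,m^kW_k.\]
Define $t_k=\sum_{j\ge k}m^j/a_{j+1}<\infty$ and
\[M_k=\frac{Q_k}{a_k}+b\,t_kW_k.\]
Because $W_k$ is a martingale,
\[\E(M_{k+1}\mid\F_k)=\frac{(m\lambda)^2Q_k}{a_{k+1}}+b\Big(\frac{m^k}{a_{k+1}}+t_{k+1}\Big)W_k\ \le\ \frac{Q_k}{a_k}+b\,t_kW_k=M_k.\]
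So, $M_k$ is a nonnegative supermartingale with a finite, constant initial value. It converges almost surely to a finite limit, and $Q_k/a_k\le M_k$.
\end{proof}

\subsection{Upper and lower bounds for the design effect}\label{app:finish}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Define
\[a_k=\begin{cases}(k+1)^2m^k&\mbox{if } m\lambda^2\le1,\\ (m\lambda)^{2k}&\mbox{if } m\lambda^2>1.\end{cases}\]
In both cases, the conditions of Lemma \ref{lem:super} hold and $a_{k+1}\ge ma_k$. Fix a surviving tree that satisfies Equation \eqref{eq:growth} and $\sup_kQ_k/a_k<\infty$. Almost every surviving tree does.

For the upper bound, $a_{k+1}\ge ma_k$ gives $\sum_{k\le h}\sqrt{a_k}\le\sqrt{a_h}/(1-m^{-1/2})$. By Proposition \ref{prop:waves},
\[DE(\hat\mu_h)=O(a_h/m^h).\]
This is $O(h^2)$ if $m\le\beta$ and $O((m\lambda^2)^h)$ if $m>\beta$.

For the lower bound, the diagonal terms give $Q_h\ge Z_h$. No distance in wave $h$ exceeds $2h$, so also $Q_h\ge\lambda^{2h}Z_h^2$. By Proposition \ref{prop:waves} and $\rho^2>0$, there is a $c>0$ with
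\[DE(\hat\mu_h)\ge c\,\max\{1,(m\lambda^2)^h\}.\]
To finish, $h=\Theta(\log n)$ and $(m\lambda^2)^h=(m^h)^{1-\alpha}=\Theta(n^{1-\alpha})$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

The idea is that the recursion for $Q_k$ holds along almost every tree, up to summable relative errors.

\begin{proof}
Here $\theta=m\lambda^2\le1$, so $\lambda<1$. For $\sigma$ in wave $k$, define $\eta_\sigma=\xi_\sigma-m$ and $r_\sigma=\sum_{|\tau|=k}\lambda^{d(\sigma,\tau)}$. Substituting $\xi_\sigma=m+\eta_\sigma$ in Equation \eqref{eq:step} gives
\[Q_{k+1}=(m\lambda)^2Q_k+\lambda^2R_k+B_k,\]
where, with all sums over wave $k$,
\[R_k=2m\sum_\sigma\eta_\sigma r_\sigma+\sum_{\sigma\ne\tau}\eta_\sigma\eta_\tau\lambda^{d(\sigma,\tau)},\qquad
B_k=(1-\lambda^2)Z_{k+1}+\lambda^2\sum_\sigma\eta_\sigma^2.\]

First, consider $B_k$. Build the tree by assigning the terms of an i.i.d.\ sequence of offspring counts to the nodes in breadth-first order. The nodes of $\T_k$ receive the first $|\T_k|$ terms. By the strong law of large numbers, $\sum_{\sigma\in\T_k}\eta_\sigma^2=O(|\T_k|)$. With Equation \eqref{eq:growth}, this gives $B_k=\Theta(m^k)$ almost surely on survival.

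Next, consider $R_k$. By Equation \eqref{eq:cov} with $y=f_2$, the number $r_\sigma$ is the covariance between $f_2(X_\sigma)$ and $\sum_{|\tau|=k}f_2(X_\tau)$. These have variances $1$ and $Q_k$, so $r_\sigma\le\sqrt{Q_k}$ by Cauchy-Schwarz. Moreover, $r_\sigma\ge1$ and $\sum_\sigma r_\sigma=Q_k$. Given $\F_k$, the variables $\eta_\sigma$ and the products $\eta_\sigma\eta_\tau$ over unordered pairs of distinct nodes are mutually orthogonal. Hence, with $K=4m^2s^2+2s^4$,
\[\E(R_k^2\mid\F_k)=4m^2s^2\sum_\sigma r_\sigma^2+2s^4\sum_{\sigma\ne\tau}\lambda^{2d(\sigma,\tau)}\le K\sum_\sigma r_\sigma^2\le KQ_k^{3/2}.\]
It follows that $\sum_{k\ge1}k^{-2}R_k^2Q_k^{-3/2}\mathbf 1\{Z_k>0\}$ has finite mean, so it is almost surely finite. Because $Q_k\ge Z_k$, almost surely on survival,
\[\epsilon_k:=\frac{R_k}{m^2Q_k}=O(kQ_k^{-1/4})=O(km^{-k/4}).\]

Finally, $q_k=Q_k/m^k$ satisfies
\[q_{k+1}=\theta(1+\epsilon_k)q_k+B_k/m^{k+1},\]
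and the last term is $\Theta(1)$. Choose $k_0$ with $\sum_{k\ge k_0}|\epsilon_k|\le1/2$. Then every product of factors $1+\epsilon_k$ with distinct $k\ge k_0$ lies in $[1/2,2]$. Iterate the recursion from $k_0$, and absorb the finitely many earlier terms, which are positive, into the constants. This gives
\[q_h=\Theta(1+\theta+\dots+\theta^h),\]
which is $\Theta(1)$ if $m<\beta$ and $\Theta(h)$ if $m=\beta$. By Proposition \ref{prop:waves} and Equation \eqref{eq:growth},
\[c\,q_h\le DE(\hat\mu_h)\le C\max_{k\le h}q_k,\]
and the result follows from $h=\Theta(\log n)$.
\end{proof}

\end{document}
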